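\documentclass[11pt,centertags]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of minimal entropy rigidity for products of rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\eps}{\epsilon}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\maketitle

\section{Introduction}

Let $(N,g)$ be a complete Riemannian $n$-manifold of finite volume, with universal cover $Y$. Its {\em volume entropy} is
$$h(g)=\inf\Big\{s>0:\ \sup_{y\in Y}\int_Y e^{-s\,d(y,z)}\,dz<\infty\Big\}.$$
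For closed $N$ this is the exponential growth rate of the volume of balls in $Y$. For open $N$ it is the definition adopted in \cite{CF}. The {\em normalized entropy}
$$\ent(N,g)=h(g)^n\Vol(N,g)$$
does not change when $g$ is multiplied by a constant.

Besson, Courtois and Gallot \cite{BCG1,BCG2} introduced the barycenter method to prove that a negatively curved locally symmetric metric on a closed manifold of dimension at least $3$ is the unique minimizer of $\ent$, up to homothety. A gap in their determinant estimate for the Cayley plane was found and repaired by Ruan \cite{Ru}. Open rank one manifolds were treated by Boland--Connell--Souto \cite{BCS} and Storm \cite{St}, and Connell and Farb \cite{CF} extended the theorem to local products of rank one spaces. The argument of \cite{CF}, like its recent adaptation by Jang \cite{Ja}, uses Patterson--Sullivan measures on the Furstenberg boundary and quotes the rank one determinant estimate.

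In this paper we give a shorter proof of the theorem of Connell and Farb. It still uses barycenters, but it needs no measures at infinity and quotes no result from the papers just mentioned.

\bigskip
\noindent
{\bf Statement of results. }
All manifolds are connected. Throughout, $M$ is an $n$-manifold with a complete metric of finite volume that is locally a product of negatively curved symmetric spaces, each of dimension at least $3$. Rescaling the factors suitably gives the metric $g_{\min}$ of \cite{CF}, recalled in \S\ref{sec:metric}. As in \cite{CF}, {\em bounded geometry} means an upper bound on Ricci curvature and a positive lower bound on injectivity radius. The universal cover of a closed manifold always has it.

\begin{theoremA}[Minimal entropy rigidity]\label{thm:A}
Let $g$ be a complete metric of finite volume on $M$ whose lift to the universal cover has bounded geometry. Then
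$$\ent(M,g)\geq\ent(M,g_{\min}),$$
and equality holds exactly when $(M,g)$ is homothetic to $(M,g_{\min})$.
\end{theoremA}

We also prove the version for maps. Call $f:(N,g)\to(M,g_{\min})$ {\em coarsely Lipschitz} if its lift to universal covers satisfies $d(\tilde fy,\tilde fz)\le a\,d(y,z)+b$ for some constants $a,b$.

\begin{theoremA}\label{thm:B}
Let $M$ be oriented. Let $(N,g)$ be a complete oriented $n$-manifold of finite volume whose universal cover has bounded geometry, and let $f:N\to M$ be a continuous, proper, coarsely Lipschitz map of nonzero degree. Then
$$\ent(N,g)\geq|\deg f|\,\ent(M,g_{\min}),$$
and equality holds exactly when $f$ is homotopic to a homothetic covering with $|\deg f|$ sheets.
\end{theoremA}

\noindent
{\bf Remarks. }
\begin{enumerate}
\item The argument in \cite{CF} is written for coarsely Lipschitz maps. When $M$ is open, the identity $(M,g)\to(M,g_{\min})$ need not be one. The extra step needed for Theorem~\ref{thm:A} in that case is given in \S\ref{sec:open}. It quotes the cusp structure of $M$ and a lemma on isometries of hyperbolic spaces. Theorem~\ref{thm:B} and the closed case do not depend on it.
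\item The bound on Ricci curvature is never used.
\end{enumerate}

\medskip
\noindent
{\bf Outline of the proof. }
For $s>h(g)$ we attach to each $y\in Y$ a probability measure on a ball of fixed radius about $y$. We push it to the symmetric space and take its barycenter in each factor. This gives a map $F_s:N\to M$ with $|\Jac F_s|\le(s/h(g_{\min}))^n$, and the inequality follows by integration. If equality holds, the $F_s$ subconverge as $s\to h(g)$ to a map whose differential is almost everywhere an orientation preserving isometry. Such a map is smooth, so it is a Riemannian covering. The plan of bounding the Jacobian and passing to a limit is that of \cite{BCG1}, and the reduction of the estimate to the factors is that of \cite{CF}.

\bigskip
\noindent
{\bf New features. }
There are four simplifications.
\begin{itemize}
\item We minimize the average of $\log\cosh$ of the distance. This function is smooth and strictly convex, and its Hessian obeys the same formula as that of a Busemann function. Barycenters of measures in the interior were used for entropy problems by Sambusetti \cite{Sa} and Song \cite{So}. The $\log\cosh$ barycenter in real and complex hyperbolic space appears in \cite{JK}.
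\item The determinant estimate, with the stability needed for rigidity, gets one short proof for all rank one spaces. As in \cite[Appendice B]{BCG1}, concavity reduces it to a scalar inequality. Our reduction uses only a symmetry of the curvature tensor, so the Cayley plane is not a special case. The scalar inequality is an instance of Popoviciu's \cite{Po}.
\item Our measures have uniformly bounded support; compare the finitely supported measures of \cite{So,Ja}. In Theorem~\ref{thm:B} this keeps $F_s$ at bounded distance from $f$, so properness is immediate.
\item The equality case is local. One differential inequality gives compactness, and the harmonicity argument of Reshetnyak and Kupferman--Maor--Shachar \cite{KMS} identifies the limit. We need neither properness of the limit nor the volume rigidity theorem of \cite[Appendice C]{BCG1}.
\end{itemize}

\section{The optimal locally symmetric metric}\label{sec:metric}

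Write $M=\Gamma\backslash X$ with $X=X_1\times\dots\times X_k$. Here $X_i$ is a hyperbolic space of dimension $n_i\ge3$ over a division algebra of dimension $d_i\in\{1,2,4,8\}$. We count spaces of constant curvature as real, so $n_i\ge2d_i$. Let $g_i$ be the symmetric metric on $X_i$ with maximal sectional curvature $-1$. Its entropy is $h_i=n_i+d_i-2$. In all cases $n_i\geq d_i+2$, that is,
\begin{equation}\label{eq:h2d}
h_i\ge2d_i .
\end{equation}

The squared entropy of a product of symmetric spaces is the sum of the squared entropies of the factors. Up to a constant multiple, the metric of \cite{CF} is
$$g_{\min}=\frac{h_1^2}{n_1}\,g_1\times\dots\times\frac{h_k^2}{n_k}\,g_k,
\qquad\text{so that}\qquad h(g_{\min})=\sqrt n .$$
The group $\Gamma$ can permute only isometric factors, so $g_{\min}$ descends to $M$. We always use $g_{\min}$ on $X$ and $M$, and $g_i$ on a single factor $X_i$.

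We prove the two theorems together. For Theorem~\ref{thm:A} put $N=M$, $f=\mathrm{id}$ and $\deg f=1$, and give $Y$ and $X$ the same orientation. The signed Jacobian of an equivariant map $Y\to X$ is then a function on $N$, even if $M$ is not orientable. For Theorem~\ref{thm:B}, orient $N$ so that $\deg f>0$. Equivariance refers to $f_*:\pi_1N\to\Gamma$. We assume $h(g)<\infty$, since otherwise there is nothing to prove.

\section{Measures of bounded support}

We use the hypotheses on $Y$ through two bounds, valid for all $y\in Y$, $r>0$ and $s>h(g)$:
\begin{equation}\label{eq:vol}
0<v(r)\le\Vol B(y,r)\le C_se^{sr}.
\end{equation}
The upper bound comes from the definition of $h(g)$. The lower bound comes from Croke's inequality $\Vol B(y,r)\ge c_nr^n$, which holds when $r$ is at most half the injectivity radius of $Y$ \cite[Proposition 14]{Cr}.

Given $s>h(g)$, fix $\sigma\in(h(g),s)$. For $R>1$ set
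$$\psi(t)=\big(e^{-\sigma t/2}-e^{-\sigma R/2}\big)_+ ,$$
and let $\mu_y$ be the probability measure on $B(y,R)$ proportional to $\psi(d(y,z))^2\,dz$. The family $\mu_y$ is $\pi_1N$-equivariant. For $\mu_y$-almost every $z$ we have the vector
$$w=w(y,z)=\nabla_y\log\psi(d(y,z))^2\in T_yY .$$

\begin{lemma}\label{lem:w}
If $R$ is large enough, then $\int|w|^2\,d\mu_y\le s^2$ for all $y\in Y$.
\end{lemma}

\begin{proof}
On $B(y,R)$ we have $|w|\psi=\sigma(\psi+e^{-\sigma R/2})$. The triangle inequality in $L^2$ gives
$$\Big(\int|w|^2d\mu_y\Big)^{1/2}\le\sigma+\frac{\sigma}{\psi(1)}
\left(\frac{e^{-\sigma R}\Vol B(y,R)}{\Vol B(y,1)}\right)^{1/2}.$$
Apply \eqref{eq:vol} with an exponent in $(h(g),\sigma)$. The last term tends to $0$ as $R\to\infty$, uniformly in $y$.
\end{proof}

For each $s$ we fix such an $R$.

\section{The barycenter map}

For a tangent vector $u$ of $X_i$, let $\mathcal J(u)$ be the Jacobi operator, with the sign convention $\inner{\mathcal J(u)v,v}=-\sec(u,v)\,|u\wedge v|^2$. If $|u|=1$, its eigenvalues on $u^\perp$ are $4$, with multiplicity $d_i-1$, and $1$. Write $u\otimes w$ for the map $v\mapsto\inner{w,v}u$, and put
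$$P(u)=\tfrac13\big(\mathcal J(u)-|u|^2I+u\otimes u\big).$$
Then $P$ is a parallel tensor, quadratic in $u$. For $|u|=1$, $P(u)$ is the orthogonal projection onto the $4$-eigenspace. From the definition,
\begin{equation}\label{eq:P}
\inner{P(u)v,v}=\inner{P(v)u,u}\ge0,\qquad \tr P(u)=(d_i-1)|u|^2 .
\end{equation}

For $p\in X_i$ let $r=d(\cdot,p)$ and $\rho_p=\log\cosh r$, a smooth function on $X_i$. On the two eigenspaces of $\mathcal J(\nabla r)$ just described, $\Hess r$ equals $2\coth2r=\coth r+\tanh r$ and $\coth r$ respectively. Hence
\begin{equation}\label{eq:hess}
\Hess\rho_p=I-u\otimes u+P(u),\qquad\text{where } u=\nabla\rho_p,\quad |u|=\tanh r<1 .
\end{equation}
So $0<\Hess\rho_p\le2I$. Differentiating \eqref{eq:hess} shows that $\nabla\Hess\rho_p$ is bounded, independently of $p$.

Let $\phi=(\phi_1,\dots,\phi_k):Y\to X$ be an equivariant Borel map that takes bounded sets to bounded sets. Except in \S\ref{sec:open}, it will be the lift $\tilde f$. The function
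$$x\longmapsto\int\rho_{\phi_i(z)}(x)\,d\mu_y(z)$$
on $X_i$ is nonnegative and proper, and has positive definite Hessian. Let $F_i(y)$ be its unique minimum point, and put $F=F_s=(F_1,\dots,F_k):Y\to X$. This map is equivariant, so it descends to a map $N\to M$.

\begin{lemma}\label{lem:convex}
If $\phi_i(B(y,R))$ lies in a closed convex set $E\subset X_i$, then $F_i(y)\in E$.
\end{lemma}

\begin{proof}
Nearest point projection to $E$ does not increase the distance to any point of $E$, and the minimum point is unique.
\end{proof}

The point $x=F_i(y)$ is the solution of
$$\int\nabla\rho_{\phi_i(z)}(x)\,\psi(d(y,z))^2\,dz=0 .$$
The function $d(\cdot,z)$ is $1$-Lipschitz, and for almost every $z$ it is smooth near a given $y$. By dominated convergence the left side is $C^1$ in $(x,y)$. The implicit function theorem shows that $F$ is $C^1$, with
\begin{equation}\label{eq:DF}
K_i\,D_yF_i=-\int u_i\otimes w\,d\mu_y ,
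\end{equation}
where
$$u_i=\nabla\rho_{\phi_i(z)}(F_i(y)),\qquad K_i=\int\Hess\rho_{\phi_i(z)}(F_i(y))\,d\mu_y(z).$$

\section{The Jacobian estimate}

\begin{theorem}\label{thm:jac}
For all $s>h(g)$ and $y\in Y$,
$$|\Jac F_s(y)|\le(s/\sqrt n)^n .$$
If $s_m\to\sqrt n$ and $|\Jac F_{s_m}(y)|\to1$, then $\|D_yF_{s_m}\|\to1$ and all eigenvalues of $K_i$ at $y$ tend to $h_i/n_i$.
\end{theorem}

We first prove two lemmas about a single factor. In these lemmas only, $n,d,h$ stand for $n_i,d_i,h_i$.

\begin{lemma}\label{lem:pop}
If $n\ge3$ and $t_1,\dots,t_n>0$ have sum $1$, then
$$(n-1)\sum_a\log\frac{n(1-t_a)}{n-1}\ \ge\ \sum_a\log(nt_a)+\frac14\sum_a\Big(t_a-\frac1n\Big)^2 .$$
\end{lemma}

\begin{proof}
Put $x_a=nt_a-1$, so that $\sum x_a=0$. The $n$-variable form of Popoviciu's inequality says that for convex $\varphi$ with $\varphi(0)=0$,
\begin{equation}\label{eq:pop}
(n-1)\sum_a\varphi\Big(\frac{-x_a}{n-1}\Big)\le\sum_a\varphi(x_a).
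\end{equation}
We recall the proof. On a finite set, $\varphi$ agrees with a linear function plus a nonnegative combination of functions $(\pm x-c)_+$ with $c\ge0$. Both sides vanish for linear functions, so by symmetry we may take $\varphi=(x-c)_+$. Let $S$ be the set of indices that give positive terms on the left. If $S$ is empty we are done. Otherwise the left side is
$$\sum_{a\notin S}x_a-|S|(n-1)c\le\sum_{a\notin S}(x_a-c)\le\sum_a(x_a-c)_+ .$$

Now apply \eqref{eq:pop} to $\varphi(x)=-\log(1+x)-x^2/(2n^2)$, which is convex on $(-1,n-1]$. This gives the lemma with the constant $\frac12(1-\frac1{n-1})\ge\frac14$.
\end{proof}

\begin{lemma}[The determinant estimate]\label{lem:det}
Let $\nu$ be a probability measure on the open unit ball of $T_xX_i$, and set
$$H=\int u\otimes u\,d\nu,\qquad K=I-H+\int P(u)\,d\nu,\qquad L=\frac h{\sqrt n}K^{-1}H^{1/2}.$$
Then $\det L\le1$. Along any sequence of measures with $\det L\to1$, we have $K\to\frac hnI$ and $L\to I$.
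\end{lemma}

\begin{proof}
We may assume $H$ is invertible. Let $e_a$ and $v_b$ be orthonormal eigenbases of $H$ and $K$, with eigenvalues $\lambda_a$ and $\kappa_b$. Since $P$ is quadratic, $\int P(u)\,d\nu=\sum_a\lambda_aP(e_a)$. Therefore
$$n\kappa_b=\sum_a p_{ab}\,\frac{n(1-\lambda_a)}{n-1}+\sum_a q_{ab}\,n\lambda_a ,$$
where $p_{ab}=(n-1)\inner{e_a,v_b}^2$ and $q_{ab}=\inner{P(e_a)v_b,v_b}$ are nonnegative. Every row and column of $(p_{ab})$ has sum $n-1$. By \eqref{eq:P}, every row and column of $(q_{ab})$ has sum $d-1$. As $h=(n-1)+(d-1)$, this expresses $n\kappa_b/h$ as a convex combination. Use the concavity of $\log$ and sum over $b$:
$$h\log\det\frac{nK}h\ \ge\ (n-1)\sum_a\log\frac{n(1-\lambda_a)}{n-1}+(d-1)\log\det(nH).$$
Let $\theta=\tr H\le1$ and $t_a=\lambda_a/\theta\ge\lambda_a$. By Lemma~\ref{lem:pop} the right side is at least
$$d\log\det(nH)-n\log\theta+\frac14\sum_a\Big(t_a-\frac1n\Big)^2 .$$
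The arithmetic--geometric mean inequality gives $\log\det(nH)\le0$, and $d\le h/2$ by \eqref{eq:h2d}. Since $L=(nK/h)^{-1}(nH)^{1/2}$, we obtain
$$h\log\det L\le n\log\theta-\frac14\sum_a\Big(t_a-\frac1n\Big)^2\le0 .$$
If $\det L\to1$, this forces $H\to I/n$. By \eqref{eq:P} we have $\sum_aP(e_a)=(d-1)I$, so $K\to\frac hnI$ and $L\to I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
Apply Lemma~\ref{lem:det} to the distribution of $u_i$ under $\mu_y$, obtaining $H_i$, $K_i$ and $L_i$. By \eqref{eq:hess}, this $K_i$ is the one in \eqref{eq:DF}. If some $H_i$ is singular, then $u_i$ lies almost surely in a hyperplane, and $\Jac F(y)=0$ by \eqref{eq:DF}. Otherwise define
$$\hat u=(H_1^{-1/2}u_1,\dots,H_k^{-1/2}u_k),\qquad A=-\int\hat u\otimes w\,d\mu_y ,$$
with norms taken in $g_1\times\dots\times g_k$. Passing from $g_i$ to $g_{\min}$ multiplies lengths by $h_i/\sqrt{n_i}$. So \eqref{eq:DF} says that, in orthonormal frames,
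$$D_yF=(L_1\oplus\dots\oplus L_k)\,A .$$
We have $\int|\hat u|^2d\mu_y=\sum n_i=n$. The trace norm of $A$, which is the sum of its singular values, is at most $\int|\hat u||w|\,d\mu_y\le s\sqrt n$ by Lemma~\ref{lem:w}. Hence $|\det A|\le(s/\sqrt n)^n$. Since $\det L_i\le1$, the first claim follows.

In the second claim, $|\det A|$ and each $\det L_i$ must tend to $1$. Lemma~\ref{lem:det} gives $L_i\to I$ and the assertion about $K_i$. The singular values of $A$ have sum at most $n+o(1)$ and product tending to $1$, so they all tend to $1$.
\end{proof}

\section{Completing the proofs}

The last ingredient is topological.

\begin{proposition}[The degree formula]\label{prop:deg}
The map $\phi$ can be chosen so that for all $s>h(g)$,
$$\int_N\Jac F_s=\deg f\cdot\Vol(M).$$
\end{proposition}

Together with Theorem~\ref{thm:jac} this gives $\deg f\cdot\Vol(M)\le(s/\sqrt n)^n\Vol(N)$. As $h(g_{\min})=\sqrt n$, letting $s\to h(g)$ proves the inequalities in both theorems.

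The degree formula may be checked on a finite cover, so we may take $M$ oriented. Since $\Jac F_s$ is bounded and the volumes are finite, dominated convergence reduces it to
\begin{equation}\label{eq:omega}
\int_NF_s^*\omega=\deg f\int_M\omega
\end{equation}
for smooth compactly supported $n$-forms $\omega$ on $M$.

\subsection{The compact and coarsely Lipschitz cases}

Suppose $f$ is coarsely Lipschitz, as it always is when $N$ is closed. Take $\phi=\tilde f$. Then $\phi_i(B(y,R))$ lies in a ball about $\phi_i(y)$ whose radius is independent of $y$. By Lemma~\ref{lem:convex}, $F_s$ is at bounded distance from $\tilde f$. The geodesic homotopy between them descends to a proper homotopy of maps $N\to M$. So $F_s$ is proper of degree $\deg f$, and \eqref{eq:omega} holds. The remaining case of Proposition~\ref{prop:deg} is proved in \S\ref{sec:open}.

\subsection{The equality case}

A homothetic covering with $\deg f$ sheets clearly gives equality. Conversely, assume equality and scale $g$ so that $h(g)=\sqrt n$. Then $\Vol(N)=\deg f\cdot\Vol(M)$. Choose $s_m\downarrow\sqrt n$. The function $\Jac F_{s_m}$ has mean $1$ on $N$ and is at most $(s_m/\sqrt n)^n$, so it tends to $1$ in $L^1(N)$. After passing to a subsequence, it tends to $1$ almost everywhere.

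Let $\kappa_m(y)>0$ be the least eigenvalue of $K_1\oplus\dots\oplus K_k$ for the map $F_{s_m}$. By Theorem~\ref{thm:jac},
\begin{equation}\label{eq:ae}
\|DF_{s_m}\|\to1\quad\text{and}\quad\kappa_m\to\min_i h_i/n_i>0\qquad\text{almost everywhere.}
\end{equation}

\medskip
\noindent
{\em Step 1: the maps subconverge. }
Below, $C$ denotes constants independent of $m$ and $y$. By \eqref{eq:DF}, $\|DF_{s_m}\|\le C/\kappa_m$. The gradient of $\mu_y$ in $y$ is the measure $(w-\int w\,d\mu_y)\mu_y$, of total variation at most $2s_m$. Since $\Hess\rho_p$ and $\nabla\Hess\rho_p$ are bounded, the covariant derivative of $K_i$ along $F_{s_m}$ has norm at most $C(1+\|DF_{s_m}\|)$. As $\kappa_m\le2$, the locally Lipschitz function $\kappa_m$ satisfies
$$|\nabla\kappa_m|\le C/\kappa_m .$$
Thus the functions $\kappa_m^2$ are uniformly Lipschitz, and their convergence in \eqref{eq:ae} is locally uniform. It follows that $\|DF_{s_m}\|$ is bounded on each compact subset of $Y$, uniformly in $m$.

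Fix $y_0\in Y$, and suppose a subsequence of $F_{s_m}(y_0)$ tends to a point $\xi$ at infinity. Each element of $\Lambda=f_*\pi_1N$ moves these points a bounded distance, so $\Lambda$ fixes $\xi$. The gradient of the Busemann function of $\xi$ then descends to a unit vector field of positive divergence on $\Lambda\backslash X$. But $\Lambda$ has finite index in $\Gamma$, because $\deg f\ne0$. The flow of this field would strictly increase the finite total volume of $\Lambda\backslash X$, which is absurd.

By the Arzel\`a--Ascoli theorem, a subsequence of $F_{s_m}$ converges locally uniformly to an equivariant, locally Lipschitz map $F:Y\to X$.

\medskip
\noindent
{\em Step 2: the limit is a local isometry. }
In charts, the differentials converge weak-$*$ in $L^\infty$. Under such convergence the norm is lower semicontinuous and the Jacobian is weakly continuous. Hence $\|DF\|\le1$ and $\Jac F=1$ almost everywhere. So $DF$ is almost everywhere an orientation preserving isometry, and $F^*$ commutes with the Hodge star.

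We now use the idea of \cite{KMS}. Pullback by a Lipschitz map commutes with the exterior derivative. So if $v$ is a harmonic function on an open subset of $X$, then as distributions
$$d*d(v\circ F)=d\,F^*(*dv)=F^*(d*dv)=0 .$$
By elliptic regularity $v\circ F$ is smooth. Taking harmonic coordinates on $X$, we see that $F$ is smooth, and hence a local isometry.

Since $N$ is complete, $F$ descends to a Riemannian covering $N\to M$. It has $\Vol(N)/\Vol(M)=\deg f$ sheets, and the geodesic homotopy joins it to $f$. In Theorem~\ref{thm:A} it has one sheet, so it is an isometry. This proves Theorem~\ref{thm:B}, and it proves Theorem~\ref{thm:A} once Proposition~\ref{prop:deg} is known there.

\subsection{The noncompact case without a Lipschitz condition}\label{sec:open}

It remains to prove \eqref{eq:omega} when $N=M$ is open and $f=\mathrm{id}$. We will choose $\phi$ so that $F_s$ sends the ends of $M$ into the cusps or into a set of codimension two, and then show that this suffices.

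Let $\Gamma_0$ be the normal subgroup of finite index in $\Gamma$ that preserves each factor of $X$. We quote two results.
\begin{enumerate}
\item[(a)] There are constants $D,q$ such that for each $i$, every finite symmetric set $S\ni1$ of isometries of $X_i$ has one of the following properties: some point is moved at most $D$ by all elements of $S$; or $S$ preserves a geodesic line; or $S^q$ contains two free generators of a free semigroup. This is due to Breuillard and Fujiwara \cite[Theorems 1.4 and 13.1]{BF}, and uses only Gromov hyperbolicity.
\item[(b)] The factors can be grouped as $X=Z_1\times\dots\times Z_l$ so that $\Gamma_0$ has an orientation preserving subgroup of finite index $\Gamma_1\times\dots\times\Gamma_l$, where $\Gamma_j$ is an irreducible lattice acting on $Z_j$ \cite[Chapter V]{Ra}. Each $\Gamma_j$ is cocompact or has $\mathbb Q$-rank one. So it preserves a possibly empty family $\mathcal U_j$ of pairwise disjoint closed horoballs in $Z_j$, and acts cocompactly on the complement of their interiors. See \cite{GR,Pr}, and \cite[\S2.D]{Dr} for a summary.
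\end{enumerate}

We say that a statement holds {\em for far $y$} if it holds for all $y\in Y$ outside the preimage of some compact subset of $M$.

\begin{lemma}\label{lem:short}
Fix $R,\eta>0$. For far $y$, some $\gamma\in\Gamma_0\setminus\{1\}$ moves every point of $B(y,R)$ by at most $\eta$.
\end{lemma}

\begin{proof}
As $y$ leaves every compact set of $M$, the image of $B(y,1)$ in $\Gamma_0\backslash Y$ has volume tending to $0$, while $\Vol B(y,1)\ge v(1)$. So the number of $\gamma\in\Gamma_0$ with $d(y,\gamma y)\le2$ tends to infinity. These elements map $B(y,R)$ into $B(y,R+2)$. By \eqref{eq:vol}, both balls have $\eta/4$-nets of size bounded independently of $y$. Thus for far $y$, two distinct such elements $\alpha,\alpha'$ agree within $\eta/2$ on the first net, and so within $\eta$ on $B(y,R)$. Take $\gamma=\alpha^{-1}\alpha'$.
\end{proof}

Let $\Sigma_i\subset X_i$ be the union of the axes of those elements of $\Gamma_0$ that have positive translation length on $X_i$. It is a countable union of lines, so it has codimension at least $2$.

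\begin{lemma}\label{lem:phi}
One can choose $\phi$ so that the following holds for each $s>h(g)$ and each compact $Q\subset M$. For far $y$, either $F_s(y)$ does not lie over $Q$, or $F_i(y)\in\Sigma_i$ for some $i$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma_0$, let $E_i(\gamma)\subset X_i$ be the axis of $\gamma$ if its translation length on $X_i$ exceeds $D$. Otherwise let $E_i(\gamma)=\{x:d(x,\gamma^2x)\le2D\}$. These sets are closed and convex. Put $E(\gamma)=\prod_iE_i(\gamma)$.

Fix $\eps>0$ with $q\eps\,h(g)<\log2$, and let $S_z=\{\gamma\in\Gamma_0:d(z,\gamma z)\le\eps\}$ for $z\in Y$. If $S_z^q$ contained two free generators of a free semigroup, then for every $m$ there would be $2^m$ orbit points within distance $mq\eps$ of $z$. This contradicts \eqref{eq:vol}. So by (a), each $X_i$ contains a point that is moved at most $D$ by $S_z$, or a point on an $S_z$-invariant line. In either case that point lies in $E_i(\gamma)$ for all $\gamma\in S_z$. Hence we can choose
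$$\phi(z)\in\bigcap_{\gamma\in S_z}E(\gamma).$$
This condition is $\Gamma$-equivariant. Make the choice depend only on $S_z$ for $z$ in a locally finite Borel fundamental domain, and extend equivariantly. Then $\phi$ is Borel and takes finitely many values on each bounded set.

Choose $m$ so that, for each $x\in X$ over $Q$, fewer than $m$ elements of $\Gamma_0$ move every coordinate of $x$ by at most $2D$. For far $y$, Lemma~\ref{lem:short} with $\eta=\eps/m$ gives $\gamma\ne1$ such that $\gamma,\dots,\gamma^m\in S_z$ for all $z\in B(y,R)$. By Lemma~\ref{lem:convex},
$$F_s(y)\in E(\gamma)\cap\dots\cap E(\gamma^m).$$
If no $F_i(y)$ lies in $\Sigma_i$, then $\gamma^2,\gamma^4,\dots,\gamma^{2m}$ move every coordinate of $F_s(y)$ by at most $2D$. They are distinct because $\Gamma$ is torsion free. So $F_s(y)$ does not lie over $Q$.
\end{proof}

Fix this $\phi$ and put $F=F_s$. Pass to the finite cover given by (b), still called $M$, and fix $\omega$. We write $x^j$ for the $Z_j$-component of a point of $X$, or of $Y$, which is the same manifold. Shrink all horoballs by the same large amount. Then each $\mathcal U_j$ is locally finite, and the lift of $\omega$ vanishes wherever some $x^j$ lies in a horoball. Put
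$$\beta_j(x)=\min\Big\{1,\ d\big(x,Z_j\setminus\textstyle\bigcup\mathcal U_j\big)\Big\}\qquad(x\in Z_j).$$
Let $T_j\subset Z_j$ consist of the points where $\beta_j=1$ and the points with a coordinate in some $\Sigma_i$. The set where all $\beta_j<1$ lies over a compact subset of $M$. With Lemma~\ref{lem:phi}, this shows that for far $y$,
\begin{equation}\label{eq:far}
F(y)^j\in T_j\ \text{ for some }j,\qquad\text{and}\qquad\beta_{j'}(y^{j'})=1\ \text{ for some }j'.
\end{equation}
Call a subset of $Z_j$ {\em negligible} if its part outside the horoballs has measure zero.

\begin{lemma}\label{lem:retract}
For each $U\in\mathcal U_j$ there is a locally Lipschitz homotopy $r^U_t:Z_j\to Z_j$, $t\in[0,1]$, from the identity to a map into $U$, under which $T_j$ sweeps out a negligible set. It depends $\Gamma_j$-equivariantly on $U$.
\end{lemma}

\begin{proof}
A horoball in $Z_j$ is a sublevel set of a function $\sum c_ib_i$, where $c_i\ge0$ and $b_i$ is a Busemann function on the factor $X_i$. Let $V\ne U$ be another horoball of $\mathcal U_j$. In some factor, $U$ and $V$ both have $c_i>0$ and have different centers. Otherwise, moving each coordinate toward its center would eventually give a point of $U\cap V$. Take the first such factor, and let $W_V$ be the set of points of $V$ whose coordinate in it lies on the line joining the two centers. This set is nonempty, closed and convex, and has codimension at least $2$.

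The homotopy has two stages, both along geodesics. First move each $x\in V\ne U$ the fraction $\beta_j(x)$ of the way to its nearest point in $W_V$, and leave all other points fixed. Then move every point to its nearest point in $U$.

In the first stage a point of $T_j$ either stays in a horoball or does not move, so the set swept out is negligible. After that stage, the image of $T_j$ lies in the union of $U$ and a set of Hausdorff dimension at most $\dim Z_j-2$. In the second stage $U$ is fixed, and the latter set sweeps out measure zero.
\end{proof}

\begin{proof}[Proof of \eqref{eq:omega}]
Define an equivariant, locally Lipschitz homotopy $G_t$ with $G_0=F$ by
$$G_t(y)^j=\begin{cases}
r^U_{t\beta_j(y^j)}\big(F(y)^j\big)&\text{if }y^j\in U\in\mathcal U_j,\\
F(y)^j&\text{if $y^j$ lies in no horoball.}
\end{cases}$$
Follow it by the geodesic homotopy from $G_1$ to the identity. Let $\Psi:M\times[0,1]\to M$ be the resulting homotopy.

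Let $y$ be far, with $j$ and $j'$ as in \eqref{eq:far}. During the first part of $\Psi$, the $j$th component stays in the union of $T_j$ and the countably many negligible sets of Lemma~\ref{lem:retract}. During the second part, the $j'$th component stays in a horoball, because $G_1(y)^{j'}$ and $y^{j'}$ lie in the same one.

So for every sufficiently large compact smooth domain $\Omega\subset M$, the set $\Psi(\partial\Omega\times[0,1])$ meets $\{\omega\ne0\}$ in measure zero. By Stokes' theorem and the area formula,
$$\int_\Omega F^*\omega-\int_\Omega\omega=\pm\int_{\partial\Omega\times[0,1]}\Psi^*\omega=0 .$$
Letting $\Omega$ exhaust $M$ gives \eqref{eq:omega}. This completes the proofs of Proposition~\ref{prop:deg} and Theorem~\ref{thm:A}.
\end{proof}

\end{document}
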